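\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title[Nozawa's vanishing theorem]{An elementary proof of Nozawa's vanishing theorem for developable Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{F}$ be a developable Riemannian foliation of a closed manifold $M$. Nozawa proved that Molino's commuting sheaf of $\mathcal{F}$ has no nonzero secondary characteristic class when $\pi_{1}M$ has polynomial growth. We give a short proof, by a volume count in degree $1$ and by averaging a primitive in higher degrees. It uses neither Gromov's theorem on polynomial growth nor Molino's structure theorem, and it requires only subexponential growth.
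\end{abstract}

\keywords{Riemannian foliation, minimal leaves, secondary characteristic classes, growth of groups}

\maketitle

\section{Introduction}

A foliation $\mathcal{F}$ of a manifold $M$ is called minimizable when some Riemannian metric on $M$ makes all of its leaves minimal. Sullivan \cite{Sullivan} and Haefliger \cite{Haefliger} gave dynamical criteria for this property. For Riemannian foliations of closed manifolds it is governed by topology, as the work of Ghys \cite{Ghys} and Masa \cite{Masa} shows. \'{A}lvarez L\'{o}pez \cite{Alvarez,Alvarez2} proved that the only obstruction is the secondary characteristic class of degree $1$ of Molino's commuting sheaf, a locally constant sheaf attached to $\mathcal{F}$ in \cite{Molino}. Nozawa \cite{Nozawa} proved that all the secondary classes of this sheaf are zero for developable foliations when $\pi_{1}M$ has polynomial growth. The purpose of this article is to give a simpler proof of his theorem.

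One calls $\mathcal{F}$ developable when the leaves of its lift to some covering of $M$ are the fibers of a submersion. For a subset $S$ of a group, let $S^{n}$ be the set of products of $n$ elements of $S$. A finitely generated group has subexponential growth if $|S^{n}|^{1/n} \to 1$ for every nonempty finite subset $S$. Polynomial growth implies this, so the following statement contains \cite[Theorem 1]{Nozawa}.

\begin{Theorem}\label{Theorem : Vanishing}
Let $\mathcal{F}$ be a developable Riemannian foliation of a closed connected manifold $M$. If $\pi_{1}M$ has subexponential growth, then every secondary characteristic class of Molino's commuting sheaf of $\mathcal{F}$ is zero.
\end{Theorem}

As in \cite{Nozawa}, the theorems of \'{A}lvarez L\'{o}pez then give

\begin{Corollary}\label{Corollary : Minimizability}
Under the same hypotheses, $\mathcal{F}$ is minimizable.
\end{Corollary}

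\noindent Neither hypothesis can be dropped. See Section \ref{Section : Example} for the growth and \cite[Section 5.2]{Nozawa} for the developability.

The only earlier proof that we know is Nozawa's. It takes a nilpotent subgroup of finite index in $\pi_{1}M$ from Gromov's theorem \cite{Gromov} and shows that this subgroup has unipotent holonomy. That step uses Molino's structure theorem, the monodromy of the basic fibration \cite{Nozawa2}, a criterion for developability in terms of $\pi_{2}$, and the nilpotency of certain semidirect products. The proof ends with the computation of $H^{\bullet}(\mathfrak{gl}_{r},\Or_{r})$ in \cite{KamberTondeur}. We use none of these tools, because much less than unipotency is needed. A volume count shows that the holonomy has determinant $\pm 1$ (Section \ref{Section : Determinant}), and this settles degree $1$. The classes of higher degree vanish for every flat vector bundle over $M$, for a reason unrelated to the foliation (Section \ref{Section : Classes}).

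The individual ideas have precedents. What we contribute is their combination, with direct proofs. Lemma \ref{Lemma : Adjoint} is a global form of the description of the commuting sheaf by the closure of the holonomy pseudogroup, due to Haefliger \cite{Haefliger2} and Salem \cite[Appendix D]{Molino}. The role of unimodularity is familiar for Lie foliations and transversely homogeneous foliations \cite{LlabresReventos,MaciasMartin}. Lemma \ref{Lemma : Unimodular} adapts the classical argument that non-unimodular groups grow exponentially (see Guivarc'h \cite{Guivarch}). Lemma \ref{Lemma : Primitive} is a case of a known fact about symmetric spaces; compare Gromov \cite{Gromov2}, Wienhard \cite{Wienhard} and the Weyl group argument in Monod \cite{Monod}. Hirsch and Thurston \cite{HirschThurston} used averaging over amenable groups to make characteristic classes vanish; see also \cite[Section 2]{Maruyama}. A similar division between degree $1$ and higher degrees occurs for Weil measures in the work of Hurder and Katok \cite{Hurder,HurderKatok}.

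Throughout, $\Gamma = \pi_{1}M$ acts on the left on the universal cover $\tilde{M}$. The flat bundle with holonomy homomorphism $h \colon \Gamma \longrightarrow \GL(V)$ is the quotient of $\tilde{M} \times V$ by the diagonal action, and we identify it with its sheaf of parallel sections.

\section{Determinant of the holonomy homomorphism of Molino's commuting sheaf}\label{Section : Determinant}

We recall the definition of the commuting sheaf $\mathcal{C}$ from \cite{Molino}. A transverse field of a foliation is a section of the normal bundle which comes locally from a vector field on the local leaf space. Let $M^{1}$ be the bundle of transverse orthonormal frames of $\mathcal{F}$, with the lifted foliation $\mathcal{F}^{1}$. The local sections of $\mathcal{C}$ are the local transverse Killing fields of $\mathcal{F}$ whose natural lifts to $M^{1}$ commute with all global transverse fields of $\mathcal{F}^{1}$.

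We use two textbook facts of Riemannian geometry.
\begin{enumerate}
\item[(a)] A Riemannian submersion between connected manifolds with complete total space is surjective and is a locally trivial fibration (Hermann \cite{Hermann}).
\item[(b)] The isometry group of a connected Riemannian manifold is a Lie group in the compact-open topology. It acts smoothly, freely and properly on the orthonormal frame bundle (Myers--Steenrod \cite{MyersSteenrod}; see \cite[Chapter II]{Kobayashi}).
\end{enumerate}

Let $\mathcal{F}$ be developable, and let $M' \longrightarrow T'$ be a submersion whose fibers are the leaves in a covering $M'$ of $M$. We may assume that $M'$ is connected and that the submersion is onto. The transverse part of a bundle-like metric on $M$ then descends to $T'$. Passing to universal covers, we get a Riemannian submersion
\[
D \colon \tilde{M} \longrightarrow T .
\]
Since $M$ is closed, $\tilde{M}$ is complete, so $D$ is a fibration by (a). Its fibers are connected because $T$ is simply connected. Thus $T$ is the leaf space of $\tilde{M}$, and the action of $\Gamma$ descends to a homomorphism $\rho \colon \Gamma \longrightarrow \Isom(T)$. Let $G$ be the closure of $\rho(\Gamma)$. It is a Lie group by (b), and we denote its Lie algebra by $\mathfrak{g}$.

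\begin{Lemma}\label{Lemma : Adjoint}
$\mathcal{C}$ is the flat bundle with holonomy $\Ad \circ \rho \colon \Gamma \longrightarrow \GL(\mathfrak{g})$.
\end{Lemma}

\begin{proof}
Let $P$ be the orthonormal frame bundle of $T$. Then $M^{1} = (D^{*}P)/\Gamma$, and the leaves in $D^{*}P$ are the fibers of $D^{*}P \longrightarrow P$. So the global transverse fields of $\mathcal{F}^{1}$ correspond to the vector fields on $P$ which are invariant under $\rho(\Gamma)$, or equivalently, by continuity, under $G$. By (b), $P \longrightarrow P/G$ is a principal bundle. Hence these invariant fields span every tangent space of $P$.

Each $\xi \in \mathfrak{g}$ induces a Killing field $\xi_{T}$ on $T$, with natural lift $\xi_{P}$. The flow of $\xi_{P}$ lies in $G$, so $\xi_{P}$ commutes with the invariant fields. Conversely, let $Y$ be a vector field near $p \in P$ which commutes with all of them. If a function $\varphi$ and a field $W$ are invariant, then
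\[
0 = [Y,\varphi W] = (Y\varphi)\, W .
\]
Thus $Y$ annihilates the invariant functions, so it is tangent to the $G$-orbits, and $Y(p) = \xi_{P}(p)$ for a unique $\xi \in \mathfrak{g}$. The local flows of the invariant fields preserve $Y - \xi_{P}$, and they carry $p$ to all nearby points. Therefore $Y = \xi_{P}$ near $p$.

It follows that the pullback of $\mathcal{C}$ to $\tilde{M}$ is the constant sheaf $\mathfrak{g}$, where $\xi$ corresponds to the transverse field which projects to $\xi_{T}$. Since $g_{*}\xi_{T} = (\Ad(g)\xi)_{T}$, the group $\Gamma$ acts on it by $\Ad \circ \rho$.
\end{proof}

\begin{Lemma}\label{Lemma : Unimodular}
If $\Gamma$ has subexponential growth, then $|\det \Ad(g)| = 1$ for all $g \in G$.
\end{Lemma}

\begin{proof}
Let $\mu$ be a left Haar measure on $G$, and let $U \subset G$ be nonempty, open and relatively compact. As $\rho(\Gamma)$ is dense, the open sets $\rho(\gamma)U$ cover $G$. Hence $Ug \subset \rho(S)U$ for some finite $S \subset \Gamma$. By induction $Ug^{n} \subset \rho(S^{n})U$, and so
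\[
|\det \Ad(g)|^{-n} \mu(U) = \mu(g^{-n}Ug^{n}) = \mu(Ug^{n}) \leq |S^{n}| \, \mu(U) .
\]
Taking $n$-th roots and letting $n \to \infty$, we get $|\det \Ad(g)| \geq 1$. The same inequality for $g^{-1}$ gives equality.
\end{proof}

\section{Vanishing of secondary characteristic classes of flat vector bundles under subexponential growth}\label{Section : Classes}

Let $E$ be a flat vector bundle over $M$ with holonomy $h \colon \Gamma \longrightarrow \GL_{r} = \GL(r;\mathbb{R})$. We recall its secondary characteristic classes \cite{KamberTondeur}. Put $X = \GL_{r}/\Or_{r}$, and let $\Gamma$ act on $X$ through $h$. The relative cohomology $H^{\bullet}(\mathfrak{gl}_{r},\Or_{r})$ is the cohomology of the complex of $\GL_{r}$-invariant forms on $X$. An $\Or_{r}$-reduction of $E$ is the same as a smooth $\Gamma$-equivariant map $f \colon \tilde{M} \longrightarrow X$. Fix one. Then $f^{*}$ takes $\Gamma$-invariant forms on $X$ to $\Gamma$-invariant forms on $\tilde{M}$, that is, to forms on $M$. The secondary characteristic classes of $E$ are the classes
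\[
[f^{*}\alpha] \in H^{k}(M;\mathbb{R}), \qquad k \geq 1,
\]
where $\alpha$ is a closed $\GL_{r}$-invariant $k$-form on $X$. To show that such a class is zero, it is enough to find a $\Gamma$-invariant primitive of $\alpha$.

We first find a primitive which is invariant under the group $B$ of upper triangular matrices with positive diagonal entries. By the Gram--Schmidt process, the multiplication $B \times \Or_{r} \longrightarrow \GL_{r}$ is a diffeomorphism.

\begin{Lemma}\label{Lemma : Primitive}
A closed $\GL_{r}$-invariant form $\alpha$ of degree $k \geq 2$ on $X$ has a $B$-invariant primitive.
\end{Lemma}

\begin{proof}
Identify $X$ with $B$, so that $B$-invariant forms become left invariant forms. The elementary matrices $e_{ij}$ with $i \leq j$ are a basis of the Lie algebra of $B$. Let $\theta_{ij}$ be the dual left invariant $1$-forms. The left invariant field $Z = \sum_{i} i \, e_{ii}$ satisfies $[Z,e_{ij}] = (i-j)e_{ij}$, so its Lie derivative satisfies $L_{Z}\theta_{ij} = (j-i)\theta_{ij}$. Grouping the monomials in the $\theta_{ij}$ by eigenvalue, we write
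\[
\alpha = \alpha_{0} + \alpha_{1} + \cdots + \alpha_{N}, \qquad L_{Z}\alpha_{w} = w \, \alpha_{w} .
\]
Each $\alpha_{w}$ is closed, since $d$ commutes with $L_{Z}$. By Cartan's formula, $w \, \alpha_{w} = d \iota_{Z} \alpha_{w}$. Hence $\sum_{w \geq 1} w^{-1} \iota_{Z}\alpha_{w}$ is a $B$-invariant primitive of $\alpha - \alpha_{0}$.

The form $\alpha_{0}$ involves only the $\theta_{ii}$. Its coefficients are the values $\alpha(e_{i_{1}i_{1}},\ldots,e_{i_{k}i_{k}})$ at the base point of $X$, for $i_{1} < \cdots < i_{k}$. The permutation matrix which exchanges $i_{1}$ and $i_{2}$ lies in $\Or_{r}$, so it fixes the base point and acts on the tangent space $\mathfrak{gl}_{r}/\mathfrak{o}_{r}$ by conjugation. It preserves $\alpha$, swaps the first two arguments and fixes the others. So each coefficient equals its own negative, and $\alpha_{0} = 0$.
\end{proof}

\begin{Proposition}\label{Proposition : Vanishing}
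If $\Gamma$ has subexponential growth, then the secondary characteristic classes of $E$ of degree at least $2$ are zero. If moreover $|\det h(\gamma)| = 1$ for all $\gamma \in \Gamma$, then so are those of degree $1$.
\end{Proposition}

\begin{proof}
Let $\alpha$ be as in Lemma \ref{Lemma : Primitive}, with $B$-invariant primitive $\beta$. Let $S$ be a finite generating set of $\Gamma$ which contains the identity. The averages
\[
\beta_{n} = \frac{1}{|S^{n}|} \sum_{\gamma \in S^{n}} \gamma^{*}\beta
\]
are primitives of $\alpha$. If $h(\gamma) = bu$ with $b \in B$ and $u \in \Or_{r}$, then $\gamma^{*}\beta = u^{*}\beta$. As $\Or_{r}$ is compact, the forms $\gamma^{*}\beta$ and their derivatives of each order are bounded on compact sets, uniformly in $\gamma$. The same then holds for the $\beta_{n}$.

Subexponential growth gives a sequence of integers $n$ along which $|S^{n+1}|/|S^{n}| \to 1$. By the Arzel\`{a}--Ascoli theorem, we may assume that along this sequence $\beta_{n}$ converges, with all derivatives on compact sets, to a primitive $\beta_{\infty}$ of $\alpha$. For $s \in S$, the sets $S^{n}s$ and $S^{n}$ have the same size and lie in $S^{n+1}$. Hence $|S^{n}| (s^{*}\beta_{n} - \beta_{n})$ is a sum of at most $2(|S^{n+1}| - |S^{n}|)$ terms $\pm\gamma^{*}\beta$. In the limit we get $s^{*}\beta_{\infty} = \beta_{\infty}$. So $\beta_{\infty}$ is $\Gamma$-invariant, and $[f^{*}\alpha] = 0$.

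An invariant $1$-form on $X$ is given by a linear form on symmetric matrices which is invariant under orthogonal conjugation, that is, by a multiple of the trace. It is therefore a multiple of $d \log |\det|$. If $|\det h| = 1$, then the function $\log |\det|$ on $X$ is $\Gamma$-invariant. This proves the second assertion.
\end{proof}

\section{Proof of the Theorem and the Corollary}

\begin{proof}[Proof of Theorem \ref{Theorem : Vanishing}]
By Lemmas \ref{Lemma : Adjoint} and \ref{Lemma : Unimodular}, the holonomy of $\mathcal{C}$ has determinant $\pm 1$. Apply Proposition \ref{Proposition : Vanishing} to $\mathcal{C}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary : Minimizability}]
We argue as in \cite{Nozawa}. A Riemannian foliation of a closed manifold is minimizable exactly when its \'{A}lvarez class is zero \cite{Alvarez}. That class is a secondary characteristic class of degree $1$ of $\mathcal{C}$ \cite{Alvarez2}, so it is zero by Theorem \ref{Theorem : Vanishing}.
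\end{proof}

Although we did not need it, Nozawa's unipotency statement also follows quickly from Lemma \ref{Lemma : Adjoint}. Let $K \subset \Gamma$ be a subgroup of finite index which is nilpotent of class $c$. The closure of $\rho(K)$ has finite index in $G$, so it is open. By continuity it satisfies the identity $[g_{1},[g_{2},\ldots,[g_{c},x]\ldots]] = 1$. Differentiating in $x$ at $x = 1$ gives $(\Ad(g_{1}) - \id) \cdots (\Ad(g_{c}) - \id) = 0$ on $\mathfrak{g}$ for all $g_{1},\ldots,g_{c} \in \rho(K)$.

\section{Example}\label{Section : Example}

Carri\`{e}re's flows \cite{Carriere} show how Lemma \ref{Lemma : Unimodular} fails for exponential growth. Let $A \in \SL(2;\mathbb{Z})$ have an eigenvalue $\lambda > 1$, and let $\ell$ be a nonzero linear form on $\mathbb{R}^{2}$ with $\ell \circ A = \lambda \ell$. The group $\Gamma = \mathbb{Z}^{2} \rtimes_{A} \mathbb{Z}$ acts on $\tilde{M} = \mathbb{R}^{2} \times \mathbb{R}$ by $(v,n) \cdot (x,t) = (A^{n}x + v, t + n)$, and the quotient $M$ is a closed manifold. The fibers of $D(x,t) = (\ell(x),t)$ define a developable Riemannian flow on $M$. Here $T = \mathbb{R}^{2}$ carries the metric $\lambda^{-2t}dy^{2} + dt^{2}$, and
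\[
\rho(v,n)(y,t) = (\lambda^{n}y + \ell(v), t + n) .
\]
Since $\ell(\mathbb{Z}^{2})$ is dense in $\mathbb{R}$, we have $G = \mathbb{R} \rtimes \mathbb{Z}$. By Lemma \ref{Lemma : Adjoint}, $\mathcal{C}$ has rank $1$ and holonomy $(v,n) \longmapsto \lambda^{n}$. Its class of degree $1$ is therefore nonzero, and the flow is not minimizable.

\end{document}
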